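\documentclass[journal, draftcls, onecolumn]{IEEEtran}
\usepackage{amssymb,amsmath,amsthm,cite}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\begin{document}
\allowdisplaybreaks

\title{Learning a Hidden Matching in Two Rounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the hidden matching problem, an unknown matching on $n$ vertices has to be identified by queries that ask whether a chosen set of vertices contains an edge. Every algorithm needs $\Omega(n\log n)$ queries, and randomized algorithms attain this bound in a single round. A deterministic one-round algorithm, however, needs $\Theta(n^2)$ queries. Alon, Beigel, Kasif, Rudich and Sudakov gave deterministic algorithms with $O(n^{3/2})$ queries in two rounds and about $n^{1+1/(2(k-1))}$ queries in $k$ rounds, and asked for better algorithms or for lower bounds.

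We determine the order of the deterministic query complexity for every number of rounds: two rounds already suffice for $O(n\log n)$ queries. More generally, for fixed $r$ and $\Delta$, every $r$-uniform hypergraph with at most $m$ edges and maximum degree at most $\Delta$ can be learned deterministically in two rounds with the optimal $O(m\log n)$ queries. This covers Hamiltonian cycles as well as matchings. We then let the degree of a hidden graph grow up to $\sqrt m$. Two rounds now take $O(\max\{m\Delta^{1/5},m^{3/4}\Delta\}\log n)$ queries, which we show to be optimal up to logarithmic factors when $n\ge m^3$, while a third round restores the bound $O(m\log n)$. The first-round queries are obtained by the probabilistic method, and one fixed choice works for all inputs. For fixed $r$ and $\Delta$, all remaining steps run in deterministic polynomial time.
\end{abstract}

\section{Introduction}

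Learning a hidden graph is a form of group testing in which the defective objects are pairs of items. An unknown graph $H$ is given on the vertex set $\{1,\dots,n\}$, and we may query any set $F$ of vertices. The answer is positive if $F$ contains both ends of some edge of $H$, and negative otherwise. The aim is to recover $H$ with few queries. The queries are asked in rounds, and those of one round may depend only on the answers from earlier rounds.

The model comes from genome sequencing. Grebinski and Kucherov \cite{GK} studied it for hidden Hamiltonian cycles, and Beigel et al.\ \cite{BAAFK} used hidden matchings to describe the closing of gaps by multiplex PCR \cite{TRKKS}. A query is a laboratory reaction, and the reactions of one round run in parallel. The number of rounds therefore matters along with the number of queries.

The basic results for matchings are due to Alon, Beigel, Kasif, Rudich and Sudakov \cite{ABKRS}. Counting shows that $\Omega(n\log n)$ queries are necessary, and they gave a randomized one-round algorithm with $O(n\log n)$ queries. They also proved that a one-round algorithm that is correct for every matching needs at least $0.32\binom n2$ queries. Between these extremes they found deterministic $k$-round algorithms with $O(kn^{1+1/(2(k-1))}\operatorname{polylog}n)$ queries, including a two-round algorithm with $(5/4+o(1))n^{3/2}$ queries. They left open whether these algorithms can be improved or matched by lower bounds.

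Does the exponent really approach $1$ only gradually as rounds are added? We show that it does not. The deterministic complexity is
\[
\Theta(n^2)\ \text{ in one round},\qquad \Theta(n\log n)\ \text{ in $k$ rounds, for every } k\ge2 .
\]

Ordinary group testing has optimal two-round algorithms whose first round leaves a short list of candidates \cite{DGV}. That argument does not carry over to pairs. A vertex lies in only about $\sqrt n\log n$ of the natural random queries, and the hidden matching can make all of them positive. Every pair at that vertex then survives the first round. We show instead that the surviving pairs, however many there are, can always be \emph{covered} by $O(\sqrt n)$ vertices and $O(n)$ further pairs. Such a cover is enough to design a second round that removes all false candidates. The same argument applies to uniform hypergraphs of bounded degree.

We also determine how far two rounds reach when the degree grows. For graphs with $m$ edges and maximum degree $\Delta\le\sqrt m$, and for $n\ge m^3$, the two-round complexity is
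\[
\max\{m\Delta^{1/5},\ m^{3/4}\Delta\}
\]
up to logarithmic factors. Three rounds give $O(m\log n)$ queries throughout this range of degrees.

\subsection{Comparison with Prior Work}

Table~\ref{tab} compares our bounds for matchings with those of \cite{ABKRS}. One difference should be stated at the outset. Our first-round queries are shown to exist by a probabilistic argument, and we do not know how to construct them in polynomial time. Our results concern the query complexity of deterministic algorithms that never err.

\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|c|}
\hline
Setting & Lower bound & Upper bound in \cite{ABKRS} & Upper bound here\\ \hline
One round & $0.32\binom n2$ \cite{ABKRS} & $(\frac12+o(1))\binom n2$ & --\\ \hline
Two rounds & $\Omega(n\log n)$ & $(\frac54+o(1))n^{3/2}$ & $O(n\log n)$\\ \hline
$k\ge3$ rounds & $\Omega(n\log n)$ & $O(kn^{1+\frac1{2(k-1)}}\operatorname{polylog}n)$ & $O(n\log n)$\\ \hline
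\end{tabular}
\vspace{3pt}
\caption{Deterministic query complexity of learning a matching on $n$ vertices.}
\label{tab}
\end{table}

Earlier algorithms with near-optimal query counts use more rounds, or randomness, or a random input. The procedure of Beigel et al.\ \cite{BAAFK} has eight rounds. Angluin and Chen \cite{ACgraph} learn an arbitrary graph with $O(m\log n)$ queries by a fully adaptive deterministic algorithm, and give a one-round Monte Carlo algorithm for uniform hypergraphs of bounded degree. Abasi and Bshouty \cite{AB} give Monte Carlo algorithms for arbitrary graphs with $O(m^{4/3}\log n)$ queries in two rounds and $O(m\log n)$ queries in three. Hypermatchings with edges of unbounded size are treated in \cite{BHW}, and random hidden graphs in \cite{LFS,Ta}.

Several known ideas enter our proofs. Eliminating non-edges by random queries, and then treating vertices of high degree separately with the help of independent sets, is a feature of the randomized algorithms of \cite{ACgraph,AB}. Those algorithms need to succeed only for one graph fixed in advance. A union bound over the hidden object and a list of false candidates is standard in two-stage group testing \cite{DGV}. We apply it only to lists that are spread, in a sense close to that of \cite{ALWZ}. Extending small sets by random ones appears in the hypergraph algorithm of \cite{AChyper}.

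Our lower bound uses a lemma on matchings from \cite{ABKRS} and the private-row argument for disjunct matrices \cite{DR}. One of its final counts is a weighted version of the double count by which Inan, Kairouz and \"Ozg\"ur \cite{IKO} bound disjunct matrices with limited row weight.

\subsection{Paper Organization}

Section~\ref{sec:prelim} fixes the model and collects the tools that we need. Section~\ref{sec:main} states and proves the main results, first for bounded degree and then for growing degree. Section~\ref{sec:time} deals with the time needed to select queries and to decode. Section~\ref{sec:pcr} returns to gap closure, where the size of a query is limited. Section~\ref{sec:concl} lists the questions that remain.

\section{Preliminaries}
\label{sec:prelim}

We write $[n]=\{1,\dots,n\}$ and identify a hypergraph with its set of edges. An $r$-set is a subset of $[n]$ of size $r$, and throughout $n\ge r\ge2$. A \emph{random set of density $p$} contains each vertex independently with probability $p$. The constants in $O_r(\cdot)$ depend only on $r$.

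\subsection{Edge-Detecting Queries}

Let $\mathcal H_r(n,m,\Delta)$ be the class of $r$-uniform hypergraphs on $[n]$ with at most $m$ edges in which every vertex lies in at most $\Delta$ edges. Here $m$ and $\Delta$ are positive integers known to the algorithm. A query $F\subseteq[n]$ is \emph{positive} if it contains an edge of the hidden hypergraph $H$, and \emph{negative} otherwise.

\begin{definition}
We denote by $t_k^{(r)}(n,m,\Delta)$ the least $t$ for which some deterministic algorithm with at most $k$ rounds identifies every $H\in\mathcal H_r(n,m,\Delta)$ using at most $t$ queries in total. For $r=2$ we write $t_k(n,m,\Delta)$.
\end{definition}

At any point of an algorithm, an $r$-set is a \emph{candidate} if it is contained in no negative query asked so far. Every edge of $H$ is a candidate. All our algorithms output the final set of candidates, so to prove correctness we only have to place every non-edge in a negative query.

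Since $\binom nr+1\le n^r$, there are at most $n^{rs}$ families consisting of at most $s$ different $r$-sets. We use this estimate several times.

\subsection{Relevant Lower Bounds}

The first bound holds for any number of rounds.

\begin{proposition}
\label{prop:count}
If $rm\le n$, then $t_k^{(r)}(n,m,\Delta)\ge m\log_2\dfrac{n^{r-1}}{e^r\,r!}$ for all $k$ and $\Delta$.
\end{proposition}
\begin{proof}
An algorithm with at most $t$ queries has at most $2^t$ outcomes. The number of $r$-uniform matchings with $m$ edges is $n!/((n-rm)!\,m!\,(r!)^m)$. Now use $n!/(n-rm)!\ge(n/e)^{rm}$ and $m!\le n^m$.
\end{proof}

The second shows that a single round is not enough.

\begin{proposition}[\cite{ABKRS}]
\label{prop:one}
For $n>2$ we have $t_1(n,\lfloor n/2\rfloor,1)\ge0.32\binom n2$.
\end{proposition}

\subsection{Two Covering Lemmas}

All our families of queries come from the following standard observation.

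\begin{lemma}
\label{lem:sample}
Suppose that there are at most $N$ requirements, where $N\ge2$, and that a set drawn from some distribution meets each requirement with probability at least $\theta>0$. Then there is a list of at most $\lceil\theta^{-1}\ln N\rceil$ sets such that every requirement is met by one of them.
\end{lemma}
\begin{proof}
After $t=\lceil\theta^{-1}\ln N\rceil$ independent draws, the expected number of requirements that have not been met is at most $N(1-\theta)^t<1$.
\end{proof}

The next lemma lets an adversary make many queries positive with a single matching. It is a version of a lemma in \cite{ABKRS} with a weaker constant. We include a proof in the Appendix.

\begin{lemma}
\label{lem:sparse}
Let $A_1,\dots,A_N$ be nonempty finite sets with $\sum_i|A_i|^{-2}\le1/25$. Then there is a matching such that every $A_i$ contains one of its edges and each of its edges is contained in some $A_i$.
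\end{lemma}

\section{Main Results}
\label{sec:main}

We first treat hypergraphs of bounded degree, which include matchings. We then turn to graphs whose degree grows with the number of edges.

\subsection{Bounded Degree}

Throughout this subsection, $q$ is an integer with
\begin{equation}
\label{eq:q}
q^r\ge2^{r+4}m\qquad\text{and}\qquad q\ge8r\Delta .
\end{equation}
Our queries will be random sets of density $1/q$. The first round cannot exclude every large family of false candidates. It does exclude those that are not concentrated on small sets of vertices.

\begin{definition}
A family $G$ of $r$-sets is \emph{$q$-spread} if every set $S$ with $1\le|S|\le r$ is contained in at most $q^{r-|S|}$ members of $G$.
\end{definition}

Subfamilies of a $q$-spread family are $q$-spread. A graph is $q$-spread exactly when its maximum degree is at most $q$.

\begin{lemma}
\label{lem:first}
Assume \eqref{eq:q}, and let $g$ be an integer with $1\le g\le m$. There is a family of at most
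\[
\Big\lceil2^{r+3}\,r\,q^r\,\frac mg\,\ln n\Big\rceil
\]
queries, each of size at most $r+4n/q$, with the following property. For every $H\in\mathcal H_r(n,m,\Delta)$, every $q$-spread family of candidates left by these queries contains fewer than $g$ non-edges.
\end{lemma}

\begin{proof}
We introduce one requirement for each pair $(H,G)$, where $H\in\mathcal H_r(n,m,\Delta)$ and $G$ is a $q$-spread family of $g$ non-edges of $H$. A set $R$ meets the requirement if it contains a member of $G$, contains no edge of $H$, and has size at most $r+4n/q$. If some query meets it, then not all members of $G$ are candidates. There are at most $n^{2rm}$ requirements.

Fix $(H,G)$, and let $R$ be a random set of density $1/q$. Let $Z$ be the number of members of $G$ contained in $R$, and put $\mu=\mathbb E Z=gq^{-r}\le1$. Let $\mathcal E$ be the event that $R$ contains no edge of $H$ and $|R|\le r+4n/q$.

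Condition on $e\subseteq R$ for some $e\in G$. The probability that $R$ contains an edge of $H$ disjoint from $e$ is at most $mq^{-r}\le1/8$. At most $r\Delta$ edges of $H$ meet $e$, and each of them has a vertex outside $e$ because $e\notin H$. Hence $R$ contains one of these with probability at most $r\Delta/q\le1/8$. By Markov's inequality, $|R\setminus e|>4n/q$ with probability at most $1/4$. Thus $\mathbb P(\mathcal E\mid e\subseteq R)\ge1/2$, and so
\[
\mathbb E[Z\,\mathbf 1_{\mathcal E}]\ge\mu/2 .
\]
To bound the second moment, group the pairs $e,e'\in G$ by their intersection $S$. Since $G$ is $q$-spread,
\[
\mathbb E Z^2=\sum_{e,e'\in G}q^{-|e\cup e'|}
\le\mu^2+\sum_{e\in G}\ \sum_{\emptyset\ne S\subseteq e}q^{r-|S|}\,q^{-(2r-|S|)}
=\mu^2+(2^r-1)\mu\le2^r\mu .
\]
The Cauchy--Schwarz inequality now gives
\[
\mathbb P(\{Z>0\}\cap\mathcal E)\ge\frac{(\mu/2)^2}{2^r\mu}=\frac{\mu}{2^{r+2}} .
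\]
Apply Lemma~\ref{lem:sample} with $\theta=\mu/2^{r+2}$ and $N=n^{2rm}$. Sets larger than $r+4n/q$ meet no requirement and can be discarded.
\end{proof}

We can now state the main theorem.

\begin{theorem}
\label{thm:main}
For every integer $q$ satisfying \eqref{eq:q}, there is a deterministic two-round algorithm that identifies every $H\in\mathcal H_r(n,m,\Delta)$ with $O_r((q^r+\Delta m)\log n)$ queries, each of size at most $r+4n/q$. In particular,
\[
t_2^{(r)}(n,m,\Delta)=O_r\big((\Delta m+\Delta^r)\log n\big).
\]
\end{theorem}

\begin{proof}
In the first round we ask the $O_r(q^r\log n)$ queries of Lemma~\ref{lem:first} with $g=m$. Let $C$ be the resulting set of candidates, and let $G$ be a $q$-spread subfamily of $C$ that is maximal under inclusion. The algorithm can find $G$ without knowing $H$. The family $G$ contains at most $m$ edges and fewer than $m$ non-edges, so $|G|<2m$.

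Call a set $S$ with $1\le|S|\le r$ a \emph{kernel} if it is contained in exactly $q^{r-|S|}$ members of $G$. Every member of $G$ is itself a kernel. Every $e\in C\setminus G$ contains a kernel, since otherwise $G\cup\{e\}$ would be $q$-spread. Thus
\begin{equation}
\label{eq:cover}
\text{every member of $C$, and in particular every edge of $H$, contains a kernel.}
\end{equation}
Counting the pairs $(S,e)$ in which $S$ is a kernel and $S\subseteq e\in G$, we get
\begin{equation}
\label{eq:kernels}
\sum_{S\text{ kernel}}q^{r-|S|}\le2^r|G|\le2^{r+1}m,
\qquad\text{and hence}\qquad
\sum_{S\text{ kernel}}q^{-|S|}\le\frac18 .
\end{equation}

We design the second round separately for each kernel $S$. There is one requirement for each pair $(e,E)$, where $e$ is an $r$-set containing $S$ and $E$ is a family of at most $r\Delta$ different $r$-sets with $e\notin E$. A set $R$ meets it if
\begin{enumerate}
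\item[(a)] $e\setminus S\subseteq R$;
\item[(b)] no kernel is a subset of $R\setminus e$;
\item[(c)] no member of $E$ is a subset of $e\cup R$;
\item[(d)] $|R\setminus e|\le4n/q$.
\end{enumerate}
There are at most $n^{r(1+r\Delta)}$ requirements. Let $R$ be a random set of density $1/q$. Condition (a) holds with probability $q^{|S|-r}$, and it is independent of the other three, which depend only on $R\setminus e$. Condition (b) fails with probability at most $1/8$ by \eqref{eq:kernels}. Condition (c) fails with probability at most $r\Delta/q\le1/8$, because every member of $E$ has a vertex outside $e$. Condition (d) fails with probability at most $1/4$.

Each requirement is therefore met with probability at least $q^{|S|-r}/2$. Lemma~\ref{lem:sample} gives a list of at most $\lceil2q^{r-|S|}r(1+r\Delta)\ln n\rceil$ sets that meets all of them. Discard the sets that meet no requirement. For each remaining set $R$ we ask the query $S\cup R$, which has size at most $r+4n/q$ by (d). By \eqref{eq:kernels}, the second round has at most
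\[
2^{r+1}m\,\big(2r(1+r\Delta)\ln n+1\big)=O_r(\Delta m\log n)
\]
queries in all.

It remains to show that every $e\in C\setminus H$ lies in a negative query. By \eqref{eq:cover}, $e$ contains a kernel $S$. Let $E$ consist of the edges of $H$ that meet $e$. Then $|E|\le r\Delta$ and $e\notin E$, so some set $R$ in the list of $S$ meets the requirement $(e,E)$. By (a), the query $S\cup R$ equals $e\cup R$. Suppose that it contains an edge $f$ of $H$. By (c), $f$ is disjoint from $e$, so $f\subseteq R\setminus e$. But $f$ contains a kernel by \eqref{eq:cover}, which contradicts (b). Hence the query is negative.

The last assertion of the theorem follows by taking the least $q$ that satisfies \eqref{eq:q}, for which $q^r=O_r(m+\Delta^r)$.
\end{proof}

The second round is efficient because it never takes a union bound over the whole of $H$. Condition (b) excludes all edges disjoint from $e$ at once, and it involves only the kernels, which the algorithm knows. Only the at most $r\Delta$ edges that meet $e$ have to be guessed.

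\begin{corollary}
\label{cor:matching}
Fix $r\ge2$ and $\Delta\ge1$. For all $k\ge2$ and $1\le m\le\Delta n/r$,
\[
t_k^{(r)}(n,m,\Delta)=\Theta(m\log n).
\]
In particular, for every $k\ge2$, the deterministic $k$-round complexity of learning a matching on $n$ vertices is $\Theta(n\log n)$. The same holds for Hamiltonian cycles.
\end{corollary}
\begin{proof}
The upper bound is Theorem~\ref{thm:main}. For the lower bound, apply Proposition~\ref{prop:count} with $\min\{m,\lfloor n/r\rfloor\}\ge m/(2\Delta)$ in place of $m$. Matchings are the case $r=2$, $\Delta=1$, $m=\lfloor n/2\rfloor$. Hamiltonian cycles belong to $\mathcal H_2(n,n,2)$, and there are $(n-1)!/2$ of them.
\end{proof}

Together with Proposition~\ref{prop:one}, this gives the order of the complexity of the hidden matching problem for every number of rounds.

\subsection{Growing Degree}

From now on $r=2$. Theorem~\ref{thm:main} loses a factor $\Delta$ against the counting bound. The next theorem shows that part of this loss is unavoidable, and determines how much.

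\begin{theorem}
\label{thm:two}
Let $1\le\Delta\le\sqrt m$ and $T=\max\{m\Delta^{1/5},\,m^{3/4}\Delta\}$. For all $n$,
\[
t_2(n,m,\Delta)=O(T\log n).
\]
Conversely, if $m$ exceeds an absolute constant and $n\ge m^3$, then
\[
t_2(n,m,\Delta)>\frac{T}{\sqrt{\ln m}} .
\]
\end{theorem}

\begin{proof}
Note that $m\le T\le m^{5/4}$, and that $T=m\Delta^{1/5}$ exactly when $\Delta\le m^{5/16}$.

\emph{Lower bound.} Let $m$ be large and put $\ell=\ln m$. For $\Delta<8$ the bound follows from Proposition~\ref{prop:count}, so assume that $\Delta\ge8$. Suppose that a two-round algorithm always uses at most $t\le T/\sqrt\ell$ queries. We shall hide a graph $\Gamma$ from its first round, and then show that its second round cannot distinguish the subgraphs of $\Gamma$.

The graph $\Gamma$ lives on a set $B$ of $b$ vertices and a disjoint set $W$, which is the union of disjoint sets $W_1,\dots,W_a$ of size $D$. Its edges are all pairs in $B\cup W$ that meet $B$, and all pairs inside a single $W_i$. We take $b=\lfloor m^{3/2}/(100T)\rfloor$ and
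\begin{align*}
a&=\Delta, & D&=\Big\lfloor\frac{m}{16\,\ell^{1/4}\sqrt{T\Delta}}\Big\rfloor & &\text{if }\Delta\le m^{5/16}\quad\text{(Case 1)},\\
a&=\Delta^2, & D&=1 & &\text{if }\Delta>m^{5/16}\quad\text{(Case 2)}.
\end{align*}
Both quantities inside the floors tend to infinity with $m$, so rounding loses at most a factor $2$. We have $\Delta b\le m/100$. In Case 1 we also have $\Delta aD\le\Delta^{3/2}\sqrt m/16\le m/16$, and in Case 2 every edge of $\Gamma$ meets $B$. In both cases, therefore, $|B\cup W|\le2m$, and
\begin{equation}
\label{eq:budget}
\text{every subgraph of $\Gamma$ with maximum degree at most $\Delta$ has at most $m/2$ edges.}
\end{equation}

\emph{Step 1: hiding $\Gamma$ from the first round.} Put $p=4\sqrt{\ell/m}$. Call a first-round query \emph{small} if it has fewer than $4m$ vertices, \emph{large} if it has at least $pn$ vertices, and \emph{medium} otherwise.

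We build a matching $M_0$ with at most $m/4$ edges, one edge at a time. A uniformly random pair of unused vertices lies in a given large query with probability at least $\binom{\lceil pn\rceil-m}{2}/\binom n2\ge p^2/2$. Hence some pair lies in at least a fraction $p^2/2$ of the large queries that contain no edge yet, and we add it to $M_0$. After $\lfloor m/4\rfloor\ge m/5$ steps, the number of large queries without an edge is at most $te^{-p^2m/10}\le m^{5/4}m^{-8/5}<1$. So every large query contains an edge of $M_0$.

Let $V'$ be the set of vertices that lie in no small query and in no edge of $M_0$. Then $|V'|\ge n-4mt-m\ge n/2$. Place the vertices of $\Gamma$ in $V'$ by a uniformly random injection. A medium query contains a given vertex of $\Gamma$ with probability at most $2p$, and two given vertices with probability at most $4p^2$. It can contain an edge of $\Gamma$ only if it meets $B$ or contains two vertices of one $W_i$. So the expected number of medium queries that contain an edge of $\Gamma$ is at most
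\[
2tpb+4tp^2a\binom D2\le\frac{8m}{100}+\frac m8\le\frac m4 .
\]
Fix a placement for which this number is at most $m/4$. In each of these queries, choose a pair of vertices that avoids $B\cup W$, the matching $M_0$ and the pairs chosen before. This is possible because at most $3m$ vertices are forbidden at any time. Together with $M_0$, the chosen pairs form a matching $H_0$ that has at most $m/2$ edges and avoids $B\cup W$.

Every first-round query that contains an edge of $\Gamma$ now contains an edge of $H_0$. Thus all graphs $H_0\cup H'$ with $H'\subseteq\Gamma$ give the same first-round answers, and lead to the same family $\mathcal F$ of at most $t$ second-round queries. By \eqref{eq:budget}, such a graph belongs to $\mathcal H_2(n,m,\Delta)$ whenever $H'$ has maximum degree at most $\Delta$.

\emph{Step 2: each pair needs a private query or many queries.} For $F\in\mathcal F$ meeting $B$, put
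\[
s(F)=\max\{|F\cap B|,|F\cap W_1|,\dots,|F\cap W_a|\},
\]
and give $F$ the \emph{weight} $s(F)^{-2}$. For $v\in B$ and $u\in W$, call $F$ \emph{private} for $(v,u)$ if $F\cap(B\cup W)=\{v,u\}$.

\emph{Claim.} Suppose that no query is private for $(v,u)$, and let $N\subseteq W\setminus\{u\}$ with $|N|\le\Delta/2$. Then the queries of $\mathcal F$ that contain $v$ and $u$ and miss $N$ have total weight greater than $\Delta/200$.

Suppose that their total weight is $\omega\le\Delta/200$. We construct $H'\subseteq\Gamma\setminus\{vu\}$ with an edge in every query that contains $v$ and $u$. First join $v$ to all vertices of $N$, which takes care of the queries that meet $N$. Each remaining query $F$ with $s(F)\le7$ is not private, so it contains a vertex $z\in(B\cup W)\setminus\{v,u\}$, and we add the edge $vz$. Each such query has weight at least $1/49$.

Each remaining query with $s(F)\ge8$ contains a set $A_F$ of $s(F)$ vertices inside $B$ or inside one $W_i$. These queries have weight at most $1/64$ each. We can therefore divide them greedily into groups of weight at most $1/25$, all but one of which have weight greater than $1/25-1/64>1/50$. For each group, add the matching that Lemma~\ref{lem:sparse} provides for its sets $A_F$. Its edges belong to $\Gamma\setminus\{vu\}$.

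The resulting graph $H'$ is the union of a star with $|N|$ edges and at most $50\omega+1$ matchings. So $H'\cup\{vu\}$ has maximum degree at most $\Delta/2+(\Delta/4+1)+1\le\Delta$. The graphs $H_0\cup H'$ and $H_0\cup H'\cup\{vu\}$ both belong to $\mathcal H_2(n,m,\Delta)$, and they give the same answers in both rounds. This contradiction proves the claim.

\emph{Step 3: counting.} In Case 1 we use the claim with $N=\emptyset$. At most $t$ pairs $(v,u)\in B\times W$ have a private query. A query $F$ contains at most $s(F)\cdot a\,s(F)$ such pairs. Hence the weights of the queries containing $(v,u)$, summed over all pairs, total at most $at=\Delta t$. By the claim, at most $200t$ pairs lack a private query. It follows that
\[
t\ge\frac{b\Delta D}{201}=\Omega\Big(\frac{m^{5/2}\Delta^{1/2}}{T^{3/2}\,\ell^{1/4}}\Big)=\Omega\Big(\frac{T}{\ell^{1/4}}\Big),
\]
which contradicts $t\le T/\sqrt\ell$ for large $m$.

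In Case 2 we have $b\Delta^2=\Omega(m^{3/2}\Delta^2/T)=\Omega(T)$, so $t\le b\Delta^2/1000$ for large $m$. Here $s(F)=|F\cap B|$, so the weights of the queries containing $v$, summed over $v\in B$, total at most $t$. Choose $v\in B$ for which these queries have total weight at most $t/b\le\Delta^2/1000$.

Start with $N=\emptyset$. As long as there is a vertex $z\in W\setminus N$ such that the queries containing $v$ and $z$ and missing $N$ have weight greater than $\Delta/200$, add $z$ to $N$. Different steps account for different queries, so the process ends with $|N|\le\Delta/5$. A private query has weight $1$, so at most $\Delta^2/1000$ pairs $(v,u)$ have one. Since $|W|=\Delta^2$, there is a vertex $u\in W\setminus N$ for which $(v,u)$ has no private query. By the claim, the process could have added $u$ to $N$. This contradiction completes the proof of the lower bound.

\emph{Upper bound.} Put $q=\lceil16\sqrt m\,\rceil$, which satisfies \eqref{eq:q}, and $g=\lceil m^2/T\rceil$. Then $g\le m$ and $g\le2m^2/T$. In the first round we ask the $O(m^2g^{-1}\log n)=O(T\log n)$ queries of Lemma~\ref{lem:first}. Let $G$ be a maximal graph of candidates with maximum degree at most $q$, and let $B$ now denote the set of vertices of degree exactly $q$ in $G$. By maximality and Lemma~\ref{lem:first},
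\begin{equation}
\label{eq:graphcover}
\text{every candidate belongs to $G$ or meets $B$},\qquad|G\setminus H|<g,\qquad|G|<2m .
\end{equation}
Each vertex of $B$ lies in at least $q-\Delta\ge q/2$ edges of $G\setminus H$, so
\begin{equation}
\label{eq:B}
|B|\le4g/q\le g/\sqrt m .
\end{equation}
Put $D=\max\{\Delta,\lceil\sqrt{g/\Delta}\,\rceil\}$. Let $W$ be the set of vertices outside $B$ whose degree in $G$ exceeds $2D$. Each of them lies in more than $D$ edges of $G\setminus H$, so $|W|\le2g/D\le2\sqrt{g\Delta}$. Let $V_0=[n]\setminus(B\cup W)$.

We need a list of subsets of $V_0$, each independent in $G$, with the following property: for every $u\in V_0$ and every $N\subseteq V_0\setminus\{u\}$ with $|N|\le\Delta$, some set in the list contains $u$ and misses $N$. Take a random set $R\subseteq V_0$ of density $1/(6D)$, and let $I$ consist of the vertices of $R$ that have no $G$-neighbor in $R$. The set $I$ is independent in $G$. It meets the requirement $(u,N)$ whenever $R$ contains $u$ and avoids the at most $3D$ vertices that lie in $N$ or are $G$-neighbors of $u$. This has probability at least $1/(12D)$. There are at most $n^{\Delta+1}$ requirements, so Lemma~\ref{lem:sample} gives a list of $O(D\Delta\log n)$ sets.

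In the second round we query every pair in $G$, every pair in $B\cup W$ that meets $B$, and every set $\{v\}\cup I$ with $v\in B$ and $I$ in the list. By \eqref{eq:graphcover}, a false candidate that is not queried directly has the form $vu$ with $v\in B$ and $u\in V_0$. Let $N$ be the set of $H$-neighbors of $v$ in $V_0$, and let $I$ meet the requirement $(u,N)$. Every edge of $H$ inside $V_0$ belongs to $G$, so $I$ contains no edge of $H$. As $I$ also misses $N$, the query $\{v\}\cup I$ is negative, and it contains $vu$.

Since $D\Delta\le2\Delta^2+\sqrt{g\Delta}$, the number of second-round queries is at most
\[
|G|+|B|(|B|+|W|)+O(|B|D\Delta\log n)
=O\Big(m+\frac{g^{3/2}\Delta^{1/2}+g\Delta^2}{\sqrt m}\,\log n\Big).
\]
This is $O(T\log n)$, because $g\le2m^2/T$, $\ T^{5/2}\ge m^{5/2}\Delta^{1/2}$ and $T^2\ge m^{3/2}\Delta^2$.
\end{proof}

The two terms in $T$ reflect two different obstacles. At each vertex that escapes the first round, the second round faces a non-adaptive search for $\Delta$ neighbors. This search costs about $\Delta^2$ queries even if any sets may be used, which leads to the term $m^{3/4}\Delta$. When small cliques of false candidates restrict the sets that are useful, it costs more, which leads to the term $m\Delta^{1/5}$. One further round removes both obstacles.

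\begin{theorem}
\label{thm:three}
If $1\le\Delta\le\sqrt m$, then $t_3(n,m,\Delta)=O(m\log n)$. For $n\ge2m$ this is optimal up to a constant factor.
\end{theorem}

\begin{proof}
The lower bound is Proposition~\ref{prop:count}. For the algorithm, take $q=\lceil16\sqrt m\,\rceil$ and $g=m$, and ask the $O(m\log n)$ queries of Lemma~\ref{lem:first}. Define $G$ and $B$ as in the upper bound of Theorem~\ref{thm:two}. Then \eqref{eq:graphcover} holds, and $|B|\le\sqrt m$ by \eqref{eq:B}. Let $V_0=[n]\setminus B$.

This time there is one requirement for each pair of disjoint sets $U,N\subseteq V_0$ with $|U|=q$ and $|N|\le\Delta$. It asks for a subset of $V_0$ that is independent in $G$, meets $U$ and misses $N$. There are at most $n^{2q}$ requirements. Take a random set $R\subseteq V_0$ of density $1/(6q)$, and form $I$ as before. For $u\in U$, consider the event that $R$ contains $u$, but no other vertex of $U\cup N$ and no $G$-neighbor of $u$. At most $3q$ vertices are excluded, so this event has probability at least $1/(12q)$. These $q$ events are disjoint, and each implies that $I$ meets the requirement. Lemma~\ref{lem:sample} with $\theta=1/12$ gives a list of $O(q\log n)$ sets.

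In the second round we query $\{v\}\cup I$ for every $v\in B$ and every $I$ in the list. These are $O(m\log n)$ queries. Afterwards, no $v\in B$ forms false candidates with $q$ different vertices of $V_0$. Indeed, if $U$ were a set of $q$ such vertices and $N$ the set of $H$-neighbors of $v$ in $V_0$, then the requirement $(U,N)$ would give a negative query containing $v$ and a vertex of $U$.

At most $|G|+|B|^2+|B|(q+\Delta)=O(m)$ candidates remain. In the third round we query each of them.
\end{proof}

For example, let $n=m^3$ and $(\ln m)^8\le\Delta\le\sqrt m$. Theorem~\ref{thm:two} gives $t_2(n,m,\Delta)>m(\ln m)^{1.1}$ for large $m$. In this range, exactly three rounds are needed to attain the counting bound up to a constant factor.

\section{Query Selection \& Decoding}
\label{sec:time}

So far we have counted only queries. We now show that the first-round family is the only ingredient of Theorem~\ref{thm:main} that we cannot compute efficiently. This family depends on $n$, $m$, $r$ and $\Delta$ alone, so it has to be chosen only once.

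\begin{proposition}
\label{prop:time}
Fix $r$ and $\Delta$, let $m\le\Delta n/r$, and let $q$ be the least integer satisfying \eqref{eq:q}. If twice as many random sets are drawn as in the proof of Lemma~\ref{lem:first}, then with probability at least $1-n^{-2rm}$ they give a first round that is valid for all $H$ simultaneously. Given a valid first round, the algorithm of Theorem~\ref{thm:main} can be run deterministically in time $n^{O(1)}$.
\end{proposition}

\begin{proof}
After $2\lceil\theta^{-1}\ln N\rceil$ draws, the probability that some requirement has not been met is at most $N\cdot N^{-2}$. With $N=n^{2rm}$ this proves the first statement.

The candidates, a maximal spread family, the kernels and the final output can all be found by scanning the $n^{O(1)}$ sets of size at most $r$. It remains to construct the list for a kernel $S$. For a requirement $(e,E)$ and a set $R$, let $X_1$ be the number of kernels contained in $R\setminus e$, and let $X_2$ be the number of members of $E$ contained in $e\cup R$. Put
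\[
Y_{e,E}(R)=\mathbf 1[e\setminus S\subseteq R]\cdot\Big(1-X_1-X_2-\frac{q}{4n}|R\setminus e|\Big).
\]
Then $Y_{e,E}(R)\le1$ always, and $Y_{e,E}(R)\le0$ if $R$ does not meet the requirement. For a random set of density $1/q$, the estimates in the proof of Theorem~\ref{thm:main} show that $\mathbb E\,Y_{e,E}\ge\theta$, where $\theta=q^{|S|-r}/2$.

The sum of the $Y_{e,E}$ over the requirements not yet met is a multilinear polynomial in the indicators of $R$ with $n^{O(1)}$ terms. We fix these indicators one at a time, never decreasing its conditional expectation \cite{AS}. This produces in polynomial time a set that meets at least a fraction $\theta$ of the remaining requirements. Repeating the step gives a list that is no longer than the one in Lemma~\ref{lem:sample}.
\end{proof}

\section{Gap Closure with Small Pools}
\label{sec:pcr}

Shotgun sequencing leaves a genome in a number of assembled pieces separated by gaps. A primer is made for each end of each piece, and a reaction with a pool of primers gives a product if the pool contains the two primers on either side of some gap \cite{TRKKS,BAAFK}. With $n$ primers, the gaps form a hidden matching on $n$ vertices, and the reactions are edge-detecting queries.

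In practice a reaction tolerates only a limited number $\rho$ of primers. The two-round algorithm of \cite{ABKRS} uses pools of size at most $n^{1/4}$, and it is optimal up to a constant factor for that pool size. Theorem~\ref{thm:main} shows that the number of reactions keeps falling as the pools grow, up to size $\sqrt n$.

\begin{corollary}
Let $3\le\rho\le\sqrt n$ be an integer. Every matching on $n$ vertices can be identified deterministically in two rounds by $O((n/\rho)^2\log n)$ queries of size at most $\rho$. Any deterministic algorithm with queries of size at most $\rho$ needs at least $\binom n2/\binom\rho2$ of them.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:main} with $r=2$, $\Delta=1$, $m=\lfloor n/2\rfloor$ and $q=\lceil8n/(\rho-2)\rceil$. Then $q\ge8\sqrt n$, so \eqref{eq:q} holds, and $2+4n/q\le\rho$. For the lower bound, run the algorithm on the empty matching. Every pair must lie in some query, since otherwise the matching consisting of that pair alone would give the same answers.
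\end{proof}

In particular, the optimal $O(n\log n)$ queries can be achieved with pools of at most $\sqrt n$ primers. We have not optimized the constants, which are large.

\section{Conclusion \& Discussion}
\label{sec:concl}

We have shown that two rounds suffice to learn a hidden matching deterministically with $O(n\log n)$ queries. This determines, up to constant factors, the multi-round complexity left open in \cite{ABKRS}. The same holds for uniform hypergraphs of bounded degree. For graphs of degree up to $\sqrt m$, we determined the two-round complexity up to logarithmic factors when $n\ge m^3$, and showed that three rounds attain the counting bound.

Several questions remain. First, can the first-round family be constructed in deterministic polynomial time, even with $n^{1+o(1)}$ queries? Second, the bounds in Theorem~\ref{thm:two} differ by a factor of order $\log n\sqrt{\log m}$, and our lower bound does not cover $n<m^3$. Third, the leading constants for matchings are unknown. This is so for two rounds, and also for one round, where the constant in front of $\binom n2$ lies between $0.32$ and $1/2$ \cite{ABKRS}.

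\appendix

\subsection{Proof of Lemma \ref{lem:sparse}}

We use induction on $N$, the case $N=0$ being trivial. Give a set $A$ the weight $|A|^{-2}$. By hypothesis every set has at least $5$ elements. Let $A_1$ be a smallest set, put $s=|A_1|$, and choose a pair $\{x,y\}\subseteq A_1$ uniformly at random. Discard every set that contains both $x$ and $y$, and delete $x$ and $y$ from the remaining sets. Discarding $A_1$ lowers the total weight by $s^{-2}$.

Consider another set $A_i$, of size $s'\ge s$, and let $j=|A_i\cap A_1|$. It is discarded with probability $j(j-1)/(s(s-1))$. It loses exactly one element with probability $2j(s-j)/(s(s-1))\le2j/(s-1)$. In that case, since $s'\ge5$, its weight increases by
\[
\frac{2s'-1}{s'^2(s'-1)^2}\le\frac{3}{s'^3}\le\frac{3}{s\,s'^2}.
\]
The expected change in its weight is therefore at most
\[
\frac1{s'^2}\cdot\frac{6j-j(j-1)}{s(s-1)}\le\frac1{s'^2}\cdot\frac{12}{s(s-1)}\le\frac{15}{s^2s'^2}.
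\]
Summed over $i\ne1$, this is at most $15/(25s^2)<s^{-2}$. Hence for some pair $\{x,y\}$ the total weight does not increase.

The remaining sets are nonempty and there are fewer than $N$ of them, so the induction hypothesis gives a matching for them. Its edges lie inside sets from which $x$ and $y$ have been deleted. Adding the edge $xy$ gives the required matching. \qed

\end{document}
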